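\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MSIM}{\textsc{MSim}}
\newcommand{\GRID}{\textsc{Grid-CSP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\diag}{\operatorname{diag}}

\title{Graph Similarity at Bounded Rank is\\
Fixed-Parameter Tractable in the Clustering Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix form of the graph similarity problem asks for a permutation
$\pi$ that minimizes $\|A^\pi-B\|_F$, where $A$ and $B$ are symmetric
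$n\times n$ matrices. Grohe, Rattan and Woeginger solved it in time
$n^{O(kp^2)}$ when both matrices are positive semidefinite of rank at most
$k$ and $B$ has clustering number $p$, that is, $p$ distinct rows.

We remove the clustering number from the exponent. Our algorithm runs in
time $f(k,p)\cdot n^{4k^2}$, up to a fixed polynomial in the input length.
The order of this exponent is optimal: under the Exponential Time
Hypothesis, time $f(k,p)\cdot n^{o(k^2)}$ is impossible. In particular,
the $n^{O(k)}$ algorithm that Grohe, Rattan and Woeginger left open does
not exist under this hypothesis. The algorithm rests on a new geometric
bound. Every $d$-dimensional projection of the polytope of assignments of
$n$ items to $p$ clusters of prescribed sizes has at most
$f(d,p)\cdot n^{O(d)}$ vertices.
\end{abstract}

\section{Introduction}

A common way of comparing two graphs is to align their vertices as well as
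possible and to measure the discrepancy that remains. Finding the best
alignment is a quadratic assignment problem, and few natural restrictions
make it tractable. One such restriction was found by Grohe, Rattan and
Woeginger~\cite{GRW}. It involves two parameters, the rank and the
clustering number, and both occur in the exponent of the running time. We
show that only the rank has to, and we determine the exponent up to a
constant factor.

\paragraph{Graph similarity.}
For an $n\times n$ matrix $A$ and a permutation $\pi\in S_n$, put
$A^\pi_{ij}=A_{\pi(i)\pi(j)}$. In the problem \MSIM{} we are given rational
symmetric matrices $A,B$, and we seek a permutation that attains
\[
  \min_{\pi\in S_n}\|A^\pi-B\|_F .
\]
Adjacency matrices and Laplacians of weighted graphs are the motivating
inputs. The \emph{clustering number} of $B$ is the number of distinct
points in its spectral drawing. Equivalently, it is the number of distinct
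rows of $B$.

\paragraph{Previous Work.}
Grohe, Rattan and Woeginger~\cite{GRW} proved that \MSIM{} is NP-hard for
matrices of rank two if negative eigenvalues are allowed. It is also
NP-hard for positive semidefinite (p.s.d.) matrices if only one of the two
ranks is bounded. Their main theorem is an $n^{O(kp^2)}$ algorithm for
p.s.d.\ matrices of rank at most $k$, one of which has clustering
number~$p$. They asked whether time $n^{O(k)}$ is possible, and whether the
problem is W[1]-hard in $k$.

Their algorithm partitions a set of vectors into $p$ parts of given sizes
so as to maximize a convex function. Hwang, Onn and Rothblum~\cite{HOR}
obtained an exponent of the same order for such \emph{shaped partition
problems}. Onn and Schulman~\cite{OS} achieved $O(n^{k(p-1)-1})$ when the
sizes are free; see also~\cite{OR}. Counting the cells of a hyperplane
arrangement in the manner of these papers, with one Lagrange multiplier for
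each part, gives $n^{O(k^2+p)}$ for \MSIM{}. In all of these bounds the
exponent grows with $p$. Berstein and Onn~\cite{BO} avoid this, but their
running time is polynomial in the magnitude of the input numbers, not in
their length.

On the side of lower bounds, maximizing the Euclidean norm over a zonotope
was recently shown to be W[1]-hard in the dimension~\cite{Das,DJ}. This is
a special case of \MSIM{} with $p=2$: pad the generators with equally many
zero vectors, let $A$ be the Gram matrix, and let $B=vv^T$ for the
indicator vector $v$ of half of the indices. So \MSIM{} is W[1]-hard in
$k$, and by~\cite{Das} the Exponential Time Hypothesis (ETH) excludes an
exponent $o(k)$. Other work on graph similarity concerns different matrix
norms~\cite{GG} and additive approximation~\cite{DGNN}.

\paragraph{Our results.}
Under the hypotheses of~\cite{GRW}, we solve \MSIM{} exactly in time
\[
  f(k,p)\cdot n^{4k^2}\cdot L^{O(1)},
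\]
where $L$ is the input length and $f$ is computable
(Theorem~\ref{thm:main}). So for each fixed rank the problem is
fixed-parameter tractable in the clustering number. We also show that,
under ETH, the exponent must be $\Omega(k^2)$ already for $p\le k^3$
(Theorem~\ref{thm:hard}). The function $f$ that our proof yields is very
large.

The algorithm lists the vertices of a polytope of dimension about $k^2$,
and the main task is to show that there are few of them
(Theorem~\ref{thm:vertices}). If the input numbers are small integers, one
can simply count lattice points, as in~\cite{BO}. We show that a similar
count works \emph{locally} for arbitrary numbers. Optimal solutions that
are close to one another differ only on a bounded number of groups of
items. Within each group, a bounded number of price vectors controls almost
all items. These prices can be replaced by bounded ones without changing
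the signs that matter. We then apply the local count at every distance
scale.

Two classical ideas enter the proof. The groups come from the multilevel
range structures of Bentley and Maurer~\cite{BM}. The replacement of large
numbers by small ones with the same sign pattern is in the spirit of Frank
and Tardos~\cite{FT}.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $M^i$ is the $i$th row of a matrix $M$.
The standard inner product of vectors or matrices is $\ip{\cdot}{\cdot}$.
Since
\[
  \|A^\pi-B\|_F^2=\|A\|_F^2+\|B\|_F^2-2\ip{A^\pi}{B},
\]
solving \MSIM{} means maximizing $\ip{A^\pi}{B}$. The letter $L$ denotes
the binary length of the input. The degree of a polynomial $L^{O(1)}$ is
always an absolute constant.

The \emph{cells} of a finite set $H\subseteq\RR^d$ are the connected
components that remain after removing the hyperplanes $h^\perp$, for
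$h\in H\setminus\{0\}$, from $\RR^d$. Cells are open and convex, and there
are at most $(|H|+1)^d$ of them. For every $h\in H$, the sign of
$\ip{\lambda}{h}$ is constant as $\lambda$ ranges over a cell.

\subsection{Vector Assignments}

A \emph{vector assignment instance} consists of a set $[n]$ of
\emph{items}, a set $[p]$ of \emph{clusters} with $p\ge2$, positive
integers $n_1,\dots,n_p$ with sum $n$, and vectors $a_{il}\in\QQ^d$ for
$i\in[n]$, $l\in[p]$. An \emph{assignment} is a map $\sigma:[n]\to[p]$ with
$|\sigma^{-1}(l)|=n_l$ for all $l$. We put
\[
  a(\sigma)=\sum_{i\in[n]}a_{i\sigma(i)},\qquad
  Q=\operatorname{conv}\{a(\sigma):\sigma\text{ is an assignment}\},\qquad
  \delta_{lm}(i)=a_{im}-a_{il}.
\]
A vector $\lambda\in\RR^d$ \emph{exposes} $\sigma$ if
$\ip{\lambda}{a(\sigma)}>\ip{\lambda}{a(\tau)}$ for all assignments
$\tau\ne\sigma$. The vectors that expose $\sigma$ form an open set. For
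$\Lambda\subseteq\RR^d$, let $X(\Lambda)$ be the set of assignments exposed
by some $\lambda\in\Lambda$. The number of items on which $\sigma$ and
$\tau$ differ is $\ham(\sigma,\tau)$, and diameters refer to this distance.

An \emph{exchange cycle} $C$ for $\sigma$ consists of distinct clusters
$l_1,\dots,l_h$, where $h\ge2$, and items $i_j\in\sigma^{-1}(l_j)$.
Applying $C$ moves each $i_j$ to $l_{j+1}$, where $l_{h+1}=l_1$. The result
is again an assignment, and $a(\sigma)$ changes by
$a(C)=\sum_j\delta_{l_jl_{j+1}}(i_j)$. We call $\ip{\lambda}{a(C)}$ the
\emph{gain} of $C$ at $\lambda$.

\begin{lemma}\label{lem:cycles}
Any assignment $\tau$ arises from any assignment $\sigma$ by applying a
family of item-disjoint exchange cycles for $\sigma$. If $\lambda$ exposes
$\tau$, then every cycle of the family has positive gain at $\lambda$.
Moreover, $\lambda$ exposes $\sigma$ if and only if all exchange cycles for
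$\sigma$ have negative gain at $\lambda$.
\end{lemma}

\begin{proof}
Draw an arc from $\sigma(i)$ to $\tau(i)$ for each item on which the two
assignments differ. Every cluster has equal in-degree and out-degree, so
the arcs split into simple directed cycles. Applying all but one of these
cycles gives an assignment different from $\tau$, which proves the second
statement. The third follows from the first, because gains add up.
\end{proof}

\subsection{General Position}

An instance is \emph{generic} if the linear map
$x\mapsto\sum_{i,l}x_{il}a_{il}$ sends any two linearly independent vectors
in $\{0,\pm1\}^{n\times p}$ to linearly independent vectors. In a generic
instance, distinct assignments have distinct vectors $a(\sigma)$, and
$\delta_{lm}(i)\ne\delta_{lm}(j)$ whenever $l\ne m$ and $i\ne j$. Also, two
item-disjoint exchange cycles have linearly independent vectors.

\begin{lemma}\label{lem:generic}
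Every instance can be made generic in polynomial time by appending two
coordinates to the vectors $a_{il}$.
\end{lemma}

\begin{proof}
Number the pairs $(i,l)$ by $e=0,\dots,np-1$, and append the coordinates
$3^e$ and $3^{enp}$ to the $e$th vector. For $x,y\in\{0,\pm1\}^{n\times p}$,
the new coordinates of their images have determinant
\[
  \sum_{e,e'}3^{e+e'np}\,(x_ey_{e'}-y_ex_{e'}).
\]
The powers of $3$ are distinct, and the coefficients are integers of
absolute value at most $2$. If $x$ and $y$ are independent, some
coefficient is nonzero. The highest nonzero term then exceeds the sum of
all lower terms in absolute value.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We first show what exponent one can hope for.

\begin{theorem}\label{thm:hard}
Assume ETH. There is a constant $\eta>0$ such that the following holds for
every sufficiently large $k$. No algorithm solves \MSIM{} in time
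$O(L^{\eta k^2})$ on p.s.d.\ matrices $A,B$ of rank at most $k$ where $B$
has clustering number at most $k^3$.
\end{theorem}

Hence there is no algorithm with running time
$f(k,p)\cdot n^{o(k^2)}\cdot L^{O(1)}$, whatever the function $f$.

The reason for the square is that two matrices of rank $k$ interact through
a $k\times k$ matrix, which has room for order $k^2$ variables. We express
this through the problem \GRID{}. An instance has $q^2$ variables with
domain $[N]$, arranged in a $q\times q$ array with $q\ge2$. For any two
variables in a common row or column, it lists the allowed pairs of values.
The question is whether all these constraints can be satisfied at once.

\begin{lemma}\label{lem:grid}
\GRID{} reduces, in time polynomial in $q$ and $N$, to \MSIM{} for p.s.d.\
matrices of rank at most $2q+1$, where $B$ has clustering number at most
$2q^3$. For fixed $q$, the instance produced has length $O(N^5)$.
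\end{lemma}

Theorem~\ref{thm:hard} follows by spreading a $3$-colouring instance evenly
over the array. Both proofs are in the appendix.

\section{Algorithmic Results}\label{sec:algo}

Our main theorem matches this lower bound up to a constant factor in the
exponent.

\begin{theorem}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm with the
following property. Let $A,B$ be rational p.s.d.\ $n\times n$ matrices of
ranks $k_A,k_B\le k$, and let $B$ have clustering number $p$. Then the
algorithm solves \MSIM{} on $(A,B)$ in time
$f(k,p)\cdot n^{4k_Ak_B}\cdot L^{O(1)}$.
\end{theorem}

We derive it from a statement about arbitrary vector assignment instances.

\begin{theorem}\label{thm:vertices}
There is a computable function $f_0$ such that the polytope $Q$ of every
vector assignment instance has at most $f_0(d,p)\cdot n^{4d+10}$ vertices.
A list of assignments whose vectors include all vertices of $Q$ can be
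computed in time $f_0(d,p)\cdot n^{4d}\cdot L^{O(1)}$.
\end{theorem}

Section~\ref{sec:reduce} reduces \MSIM{} to vector assignments.
Section~\ref{sec:structure} bounds the number of exposed assignments and is
the core of the paper. Section~\ref{sec:enum} shows how to list them.

\subsection{Reduction to Vector Assignments}\label{sec:reduce}

The next lemma is the reduction of~\cite{GRW}, arranged so that the
dimension does not depend on $p$ and all numbers stay rational.

\begin{lemma}\label{lem:reduce}
Let $A,B$ be as in Theorem~\ref{thm:main}, with $A\ne0$ and $p\ge2$. In
polynomial time one can compute a vector assignment instance with $n$
items, $p$ clusters and dimension $d=k_Ak_B$, and a rational convex
quadratic form $F$ on $\RR^d$, such that any assignment maximizing
$F(a(\sigma))$ yields an optimal permutation.
\end{lemma}

The proof is in the appendix.

\subsection{Structure of the Exposed Assignments}\label{sec:structure}

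Throughout this subsection the instance is generic. The \emph{order cells}
are the cells of
\[
  H_1=\{\delta_{lm}(i)-\delta_{lm}(j): l\ne m,\ i\ne j\}.
\]
There are at most $(np)^{2d}$ of them.

\begin{lemma}\label{lem:count}
There is a computable function $f_1$ such that
$|X(\Omega)|\le f_1(d,p)\cdot n^{2d+2}$ for every order cell $\Omega$.
\end{lemma}

Fix an order cell $\Omega$. For $l\ne m$, the \emph{$(l,m)$-order} lists
the items by decreasing value of $\ip{\lambda}{\delta_{lm}(i)}$. It is the
same strict order for all $\lambda\in\Omega$. Let
$\rho_{lm}(i)\in\{0,\dots,n-1\}$ be the position of item $i$ in it.
Lemma~\ref{lem:cycles}, applied to cycles of length two, gives
\begin{equation}\label{eq:sep}
  \sigma\in X(\Omega),\quad \sigma(i)=m,\quad \sigma(j)=l
  \qquad\Longrightarrow\qquad \rho_{lm}(i)<\rho_{lm}(j).
\end{equation}

We prove Lemma~\ref{lem:count} through four claims. Claim~\ref{clm:groups}
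confines the differences between nearby assignments to a few sets from a
small family. Claim~\ref{clm:prices} attaches prices to each such set, and
Claim~\ref{clm:models} replaces the prices by bounded ones.
Claim~\ref{clm:split} uses them to shrink the diameter of a set of
assignments.

\paragraph{Canonical sets.}
Put $t=2dp$ and $b=\lceil n^{1/t}\rceil$, so that $2\le b\le 2n^{1/t}$.
Write the integers in $[0,b^t)$ with $t$ digits in base $b$. A
\emph{canonical interval} is obtained by fixing the first $h$ digits, for
some $0\le h<t$, and restricting the next digit to a range of consecutive
values. Each integer lies in at most $tb^2$ canonical intervals. Each
interval of integers in $[0,b^t)$ is a disjoint union of at most $2t$
canonical intervals: use one at the first digit where its endpoints differ,
and at most two at each later digit.

A \emph{box} is a set of items of the form
\[
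  \{i:\rho_{lm}(i)\in I_m\text{ for all }m\ne l\},
\]
where $l\in[p]$ and the $I_m$ are intervals. A \emph{canonical set} is a
nonempty box defined by canonical intervals. Every box is a disjoint union
of at most $(2t)^p$ canonical sets. Every item lies in at most $p(tb^2)^p$
canonical sets. Hence the number of canonical sets is at most
\begin{equation}\label{eq:canon}
  np\,(tb^2)^p\le p(4t)^p\cdot n^{1+1/d}.
\end{equation}
Put $G=p^2(2t)^p$. This number depends only on $d$ and $p$.

\begin{claim}\label{clm:groups}
Let $Y\subseteq X(\Omega)$ be nonempty and of diameter at most $\Delta$.
There are at most $G$ pairwise disjoint canonical sets, of total size at
most $p^2\Delta$, such that all members of $Y$ agree outside their union.
\end{claim}

\begin{proof}
Fix $\sigma_0\in Y$ and put $P_l=\sigma_0^{-1}(l)$. Let $x_{lm}$ be the
least value of $\rho_{lm}$ on $P_l$. By~\eqref{eq:sep}, every item of $P_m$
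has $\rho_{lm}<x_{lm}$. Therefore
\[
  P_l=\{i:\rho_{lm}(i)\ge x_{lm}\text{ for all }m\ne l\}.
\]
Let $T_{lm}$ consist of the first $\min(\lfloor\Delta\rfloor,n_l)$ items of
$P_l$ in the $(l,m)$-order. Then $T_{lm}=\{i\in P_l:\rho_{lm}(i)<y_{lm}\}$
for some integer $y_{lm}$. The union $T$ of all the $T_{lm}$ has at most
$p^2\Delta$ items. Each set
$T_{lm}\setminus\bigcup_{m'<m,\,m'\ne l}T_{lm'}$ is a box, and these boxes
partition $T$. So $T$ is a disjoint union of at most $G$ canonical sets.

Suppose that $\sigma\in Y$ sends an item $i\in P_l$ to a cluster $m\ne l$.
By~\eqref{eq:sep}, $\sigma$ sends no predecessor of $i$ in the
$(l,m)$-order to $l$. Thus $\sigma$ differs from $\sigma_0$ on $i$ and on
all its predecessors in $P_l$. Since $\ham(\sigma,\sigma_0)\le\Delta$, we
get $i\in T_{lm}$. Hence $\sigma$ agrees with $\sigma_0$ outside $T$.
\end{proof}

\paragraph{Prices.}
Let $s$ be a positive integer, which we will choose in terms of $d$ and
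$p$. Consider a canonical set $S$ and a pair $l\ne m$. Go through $S$ in
the $(l,m)$-order. Mark the first item, and from there on every
$(\lfloor|S|/s\rfloor+1)$th item, as an \emph{$(l,m)$-landmark} of $S$.
There are at most $s$ such landmarks. Every run of consecutive unmarked
items of $S$ has length at most $|S|/s$.

The \emph{landmark vectors} of $S$ are the vectors $\delta_{lm}(j)$, where
$l\ne m$ and $j$ is an $(l,m)$-landmark of $S$. Let $H_2$ consist of all
signed sums of at most $2p$ landmark vectors \emph{of one and the same}
canonical set. By~\eqref{eq:canon},
\begin{equation}\label{eq:H2}
  |H_2|\le (2sp^2+1)^{2p}\cdot p(4t)^p\cdot n^{1+1/d}.
\end{equation}
A \emph{fine cell} is a nonempty intersection of $\Omega$ with a cell of
$H_2$.

\begin{claim}\label{clm:prices}
Let $\Lambda$ be a fine cell, let $\sigma\in X(\Lambda)$, and let $S$ be a
canonical set. There are vectors $w_1,\dots,w_p\in\RR^d$ such that all but
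at most $p^2|S|/s$ items $i\in S$ satisfy
\begin{equation}\label{eq:price}
  \ip{\lambda}{a_{im}-a_{i\sigma(i)}}\le\ip{\lambda}{w_m-w_{\sigma(i)}}
  \qquad\text{for all }m\in[p]\text{ and all }\lambda\in\Lambda .
\end{equation}
\end{claim}

\begin{proof}
Let $\lambda_0\in\Lambda$ expose $\sigma$. We define a digraph on $[p]$.
For $l\ne m$, let $i_{lm}$ be the first item of $S\cap\sigma^{-1}(l)$ in
the $(l,m)$-order. Let $j_{lm}$ be the first $(l,m)$-landmark of $S$ at or
after $i_{lm}$. If both exist, insert an arc from $l$ to $m$ with vector
$\theta_{lm}=\delta_{lm}(j_{lm})$. The vector of a walk is the sum of the
vectors of its arcs. Its weight at $\lambda$ is the inner product of this
vector with $\lambda$.

Consider a simple directed cycle. The items $i_{lm}$ that belong to its
arcs form an exchange cycle for $\sigma$, which has negative gain at
$\lambda_0$. We have
$\ip{\lambda_0}{\theta_{lm}}\le\ip{\lambda_0}{\delta_{lm}(i_{lm})}$, so the
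directed cycle has negative weight at $\lambda_0$. Its vector lies in
$H_2$. Hence its weight is negative at every $\lambda\in\Lambda$.

Among the simple paths that end in $m$, including the path without arcs,
choose one of maximum weight at $\lambda_0$. Let $w_m$ be its vector. The
difference of the vectors of two simple paths lies in $H_2$, so the chosen
path has maximum weight at every $\lambda\in\Lambda$. As all cycles are
negative, it even has maximum weight among all walks that end in $m$.
Consequently, for every arc from $l$ to $m$,
\begin{equation}\label{eq:potential}
  \ip{\lambda}{\theta_{lm}}\le\ip{\lambda}{w_m-w_l}
  \qquad\text{for all }\lambda\in\Lambda .
\end{equation}

Call an item $i\in S\cap\sigma^{-1}(l)$ exceptional for $(l,m)$ if $j_{lm}$
does not exist or $i$ precedes it in the $(l,m)$-order. The items that are
exceptional for $(l,m)$ lie in a single run of unmarked items. So at most
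$p^2|S|/s$ items are exceptional for some pair. Any other item $i\in S$,
say with $\sigma(i)=l$, satisfies
$\ip{\lambda}{\delta_{lm}(i)}\le\ip{\lambda}{\theta_{lm}}$ for all $m\ne l$
and $\lambda\in\Lambda$. Together with~\eqref{eq:potential} this
gives~\eqref{eq:price}; the case $m=l$ is trivial.
\end{proof}

The point of Claim~\ref{clm:prices} is that~\eqref{eq:price} holds on all
of $\Lambda$, including where $\sigma$ is not optimal.

\paragraph{Bounded models.}
Let $Z$ be the finite set of vectors $z\in\ZZ^{Gp}$ with $\|z\|_1\le2p$.
Let $W$ and $M$ be real $d\times Gp$ matrices. We call $M$ a \emph{model}
of $W$ if for every $\lambda\in\RR^d$ there is a $\mu\in\RR^d$ with
$\|\mu\|_1\le1$ such that
\begin{equation}\label{eq:model}
  z\in Z,\quad \ip{\lambda}{Wz}>0
  \qquad\Longrightarrow\qquad \ip{\mu}{Mz}\ge1 .
\end{equation}

\begin{claim}\label{clm:models}
There is a positive integer $K$, computable from $d$ and $p$, and there is
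a list of at most $K$ real matrices with entries in $[-K,K]$, such that
every real $d\times Gp$ matrix has a model in the list.
\end{claim}

\begin{proof}
Put $Z(W,\lambda)=\{z\in Z:\ip{\lambda}{Wz}>0\}$, and call the family
$\{Z(W,\lambda):\lambda\in\RR^d\}$ the \emph{type} of $W$. There are
finitely many types, since $Z$ is finite. For each type choose one matrix
$M$ of that type. Write each member of the type as $Z(M,\mu)$ for one
chosen $\mu$ with $\|\mu\|_1\le1$. This involves finitely many positive
numbers $\ip{\mu}{Mz}$. After multiplying $M$ by a large constant, all of
them are at least $1$. Then $M$ is a model of every matrix of its type, so
every sufficiently large $K$ will do.

For given $d,p,K$, the existence of such a list is a first-order sentence
over the ordered field of reals. It is decidable by Tarski's
theorem~\cite{Tarski}, so the least suitable $K$ is computable.
\end{proof}

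The number $K$ does not depend on $s$ or on $n$. We may therefore now set
\[
  r=K(5Kp^3)^d\qquad\text{and}\qquad s=6p^6Kr .
\]

\begin{claim}\label{clm:split}
Let $\Lambda$ be a fine cell and let $\Delta>0$. Every nonempty set
$Y\subseteq X(\Lambda)$ of diameter at most $\Delta$ can be partitioned
into at most $r^{d+1}$ sets of diameter at most $\Delta/r$.
\end{claim}

\begin{proof}
Let $S_1,\dots,S_G$ be the sets from Claim~\ref{clm:groups}, padded with
empty sets if necessary, and let $T$ be their union. For $i\in T$, let
$g(i)$ be the index with $i\in S_{g(i)}$. Denote the unit vectors of
$\RR^{Gp}$ by $e_{g,l}$, where $g\in[G]$ and $l\in[p]$.

For each $\sigma\in Y$, apply Claim~\ref{clm:prices} to every nonempty
$S_g$. Let $W_\sigma$ be the $d\times Gp$ matrix whose column $(g,l)$ is
the vector $w_l$ obtained for $S_g$. The columns of empty sets are zero.
Call an item of $T$ \emph{bad for $\sigma$} if it
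violates~\eqref{eq:price}. At most $p^2|T|/s\le p^4\Delta/s$ items are bad
for $\sigma$. Choose a model $M_\sigma$ of $W_\sigma$ from the list in
Claim~\ref{clm:models}, and define
\[
  \Phi(\sigma)=M_\sigma\sum_{i\in T}e_{g(i),\sigma(i)}
  \ \in\ [-Kp^2\Delta,\,Kp^2\Delta]^d .
\]
Tile $\RR^d$ by a grid of half-open cubes of side $\Delta/(2pr)$. Put two
members of $Y$ into the same part if they have the same model and their
values of $\Phi$ lie in the same cube. The number of parts is at most
\[
  K(4Kp^3r+1)^d\le K(5Kp^3)^d\,r^d=r^{d+1}.
\]

Let $\sigma$ and $\tau$ lie in the same part, with common model $M$. Let
$\lambda\in\Lambda$ expose $\tau$, and let $\mu$ satisfy~\eqref{eq:model}
for this $\lambda$ and for $W=W_\sigma$. Take item-disjoint exchange cycles
that turn $\sigma$ into $\tau$. All their items lie in $T$. For each such
cycle $C$, put
\[
  z_C=\sum_{i\text{ moved by }C}
      \bigl(e_{g(i),\tau(i)}-e_{g(i),\sigma(i)}\bigr)\in Z .
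\]
Then $\Phi(\tau)-\Phi(\sigma)=\sum_C Mz_C$.

Suppose that $x$ of the cycles contain no item that is bad for $\sigma$,
and that $y$ of them do. Since the cycles are item-disjoint,
$y\le p^4\Delta/s$. For a cycle of the first kind, \eqref{eq:price} and
Lemma~\ref{lem:cycles} give
\[
  \ip{\lambda}{W_\sigma z_C}\ge\ip{\lambda}{a(C)}>0,
\]
and so $\ip{\mu}{Mz_C}\ge1$. For a cycle of the second kind we use
$|\ip{\mu}{Mz_C}|\le\|Mz_C\|_\infty\le2pK$. Summing over all cycles,
\[
  x-2pKy\le\ip{\mu}{\Phi(\tau)-\Phi(\sigma)}
  \le\|\Phi(\tau)-\Phi(\sigma)\|_\infty\le\frac{\Delta}{2pr}.
\]
Each cycle moves at most $p$ items. Therefore
\[
  \ham(\sigma,\tau)\le p(x+y)\le\frac{\Delta}{2r}+3p^2Ky
  \le\frac{\Delta}{2r}+\frac{3p^6K\Delta}{s}=\frac{\Delta}{r}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\Lambda$ be a fine cell. The set $X(\Lambda)$ has diameter at most
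$n$. Apply Claim~\ref{clm:split} recursively, to depth
$\lceil\log_r n\rceil$. The resulting sets have diameter at most $1$. They
are singletons, because distinct assignments differ on at least two items.
Thus
\[
  |X(\Lambda)|\le r^{(d+1)\lceil\log_r n\rceil}\le(rn)^{d+1}.
\]
Each member of $X(\Omega)$ is exposed by a nonempty open subset of
$\Omega$, which meets some fine cell. By~\eqref{eq:H2}, the number of fine
cells is at most $(|H_2|+1)^d\le c(d,p)\cdot n^{d+1}$ for a computable
function $c$. Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{Algorithm for Vector Assignments}\label{sec:enum}

Canonical sets, prices and models are needed only for counting. The
algorithm itself is a graph search inside each order cell.

Let $\Omega$ be an order cell of a generic instance. An exchange cycle for
$\sigma$ is \emph{leading} if, whenever it moves an item from $l$ to $m$,
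this item is the first of $\sigma^{-1}(l)$ in the $(l,m)$-order. A leading
cycle is determined by its cyclic sequence of clusters, so $\sigma$ has at
most $p^p$ leading cycles. At every $\lambda\in\Omega$, a leading cycle has
strictly larger gain than any other exchange cycle with the same sequence
of clusters. By Lemma~\ref{lem:cycles}, we therefore have
$\sigma\in X(\Omega)$ if and only if the system
\begin{equation}\label{eq:test}
  \lambda\in\Omega,\qquad
  \ip{\lambda}{a(C)}<0\quad\text{for all leading cycles $C$ for $\sigma$}
\end{equation}
is feasible. This can be tested by linear programming.

\begin{framed}
\noindent\textbf{Algorithm 1}

\smallskip
\noindent\emph{Input:} A generic vector assignment instance.\\
\emph{Output:} All exposed assignments, possibly with repetitions.
\begin{enumerate}
\item List the order cells.
\item For each order cell $\Omega$:
  \begin{enumerate}
  \item Find one member of $X(\Omega)$ and record it.
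  \item For each assignment $\sigma$ recorded for $\Omega$, and each
        leading cycle for $\sigma$, apply the cycle. Record the result if
        it is new for $\Omega$ and passes the test~\eqref{eq:test}.
  \item When no new assignment arises, output the recorded ones.
  \end{enumerate}
\end{enumerate}
\end{framed}

\begin{claim}\label{clm:algo}
Algorithm~1 is correct. It runs in time
$f_2(d,p)\cdot n^{4d+2}\cdot L^{O(1)}$ for a computable function $f_2$.
\end{claim}

\begin{proof}
Every exposed assignment lies in $X(\Omega)$ for some order cell $\Omega$.
We show that Step~2(b) reaches any $\sigma'\in X(\Omega)$ from any
$\sigma\in X(\Omega)$. Consider the hyperplanes $(a(\tau)-a(\tau'))^\perp$
for all pairs of distinct assignments. Choose $\lambda,\lambda'\in\Omega$
that expose $\sigma$ and $\sigma'$. After a small perturbation, neither
point lies on one of these hyperplanes, and no point of the segment between
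them lies on two distinct ones. All but finitely many points of the segment
expose an assignment.

Suppose that the exposed assignment changes from $\tau$ to $\tau'$ at a
point $\mu$ of the segment. Both maximize $\ip{\mu}{a(\cdot)}$. Take
item-disjoint exchange cycles that turn $\tau$ into $\tau'$. Their gains at
$\mu$ are nonpositive and sum to zero, so all of them vanish. Only one of
our hyperplanes contains $\mu$, so the vectors of these cycles are
parallel. By genericity there is just one cycle. It is leading, since
otherwise the leading cycle with the same clusters would have positive gain
at $\mu$. Hence Step~2(b) finds $\tau'$ from $\tau$. This proves
correctness.

For Step~1, insert the hyperplanes of $H_1$ one at a time, and use linear
programming to test which of the current cells are split. This takes time
$(np)^{2d}L^{O(1)}$ and yields a rational point $\lambda$ of polynomial
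length in each order cell. For Step~2(a), maximize
$(\ip{\lambda}{a(\sigma)},a(\sigma)_1,\dots,a(\sigma)_d)$
lexicographically. This is a transportation problem with weights of
polynomial length. Its solution is unique, and it is exposed by
$\lambda+(\varepsilon,\varepsilon^2,\dots,\varepsilon^d)\in\Omega$ for
small $\varepsilon>0$. Step~2(b) takes time $p^{O(p)}L^{O(1)}$ per recorded
assignment. By Lemma~\ref{lem:count}, the number of recorded assignments,
over all order cells, is at most $(np)^{2d}\cdot f_1(d,p)\cdot n^{2d+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
By Lemma~\ref{lem:generic}, $Q$ is a projection of the polytope $Q'$ of a
generic instance of dimension $d+2$. Each vertex of $Q$ is the image of a
vertex of $Q'$, and each vertex of $Q'$ is the vector of an exposed
assignment of the generic instance. Apply Lemma~\ref{lem:count} and
Claim~\ref{clm:algo} in dimension $d+2$. The exponent becomes
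$4(d+2)+2=4d+10$. In the running time, $n^{10}$ is absorbed by $L^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A=0$ or $p=1$, every permutation is optimal. Otherwise apply
Lemma~\ref{lem:reduce}. The convex function $F$ attains its maximum over
$Q$ at a vertex. So it suffices to evaluate $F$ on the list from
Theorem~\ref{thm:vertices}, with $d=k_Ak_B$.
\end{proof}

The adjacency matrix of a loopless weighted graph has zero diagonal, and so
it is p.s.d.\ only if it vanishes. It is therefore useful that our method
tolerates arbitrary changes to the diagonal.

\begin{corollary}
The time bound of Theorem~\ref{thm:main} also holds for inputs given in the
form $A=A_0+D$ and $B=B_0+E$, where $A_0,B_0$ are p.s.d.\ of ranks
$k_A,k_B\le k$, the matrices $D,E$ are diagonal, and the pairs
$(B_0^i,E_{ii})$ take $p$ distinct values.
\end{corollary}

\begin{proof}
Form one cluster for each value of $(B_0^i,E_{ii})$. We have
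\[
  \ip{A^\pi}{B}=\ip{A_0^\pi}{B_0}
  +\sum_i\bigl(D_{\pi(i)\pi(i)}B_{ii}+(A_0)_{\pi(i)\pi(i)}E_{ii}\bigr).
\]
Equal rows of the symmetric matrix $B_0$ have equal diagonal entries. So
the $i$th summand depends only on the item $\pi(i)$ and the cluster of $i$.
Carry out the construction of Lemma~\ref{lem:reduce} for $A_0,B_0$ with
these clusters. Store the summand in one extra coordinate, and add this
coordinate to $F$. The objective stays convex, and the dimension grows by
one.
\end{proof}

\section{Conclusion}

For p.s.d.\ matrices of rank $k$ and any fixed clustering number $p$, the
problem \MSIM{} can be solved with exponent $O(k^2)$. Under ETH, this is
optimal as soon as $p\ge k^3$.

We have not determined the right dependence on $p$. Our function $f$ is
computable, but Claim~\ref{clm:models} makes it very large, so the theorem
gives nothing when $p$ is comparable to $n$. Some superpolynomial factor in
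Theorem~\ref{thm:vertices} is unavoidable. For $p=n$ and $d=2$, the
polygon $Q$ can have $p^{\Omega(\log p)}$ vertices, by Carstensen's lower
bound for parametric shortest paths~\cite{Car,HY}. We leave open whether a
factor $2^{\operatorname{poly}(k,p)}$ suffices in Theorem~\ref{thm:main},
or even one that is quasi-polynomial in $p$ for fixed $k$. We also do not
know how far the constant $4$ in the exponent can be lowered.

\appendix
\section{Appendix}

\subsection*{Proofs in Section~\ref{sec:hard}}

We encode values by unit vectors in orthogonal planes, a standard device in
lower bounds for geometric problems~\cite{KKW,Das}. Packing many variables
of a sparse instance into each variable of a small one follows
Marx~\cite{Marx}.

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
We may assume that every constraint allows at least one pair. Index the
variables by $(\alpha,\beta)\in\ZZ_q^2$. The $2q$ rows and columns of the
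array are its \emph{lines}. The \emph{position} of the variable
$(\alpha,\beta)$ is $\alpha+\beta\in\ZZ_q$. Each line contains exactly one
variable of each position.

View $\RR^{2q}$ as a sum of $q$ orthogonal planes, one for each position.
For $x\in[N]$, let $e_j(x)$ be the vector
\[
  \Bigl(\frac{x^2-1}{x^2+1},\ \frac{2x}{x^2+1}\Bigr)
\]
in the plane of position $j$. These are distinct unit vectors. In a second
copy of $\RR^{2q}$, let $\mathbf 1_\gamma$ be the coordinate vector of the
line $\gamma$.

\emph{Tests.} We introduce \emph{tests} $c$. Each has a vector $v_c$ and a
set of \emph{options}, and each option has a vector $u$.
\begin{itemize}
\item For each line $\gamma$ and each two variables on it, with positions
  $j$ and $j'$, there is a test with $v_c=\mathbf 1_\gamma$. Its options
  are the allowed pairs $(x,x')$, with $u=e_j(x)+e_{j'}(x')$.
\item For each variable, with position $j$ and lines $\gamma,\gamma'$,
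  there is a test with $v_c=\mathbf 1_\gamma+\mathbf 1_{\gamma'}$. Its
  options are the values $x\in[N]$, with $u=e_j(x)$.
\end{itemize}
There are $2q\binom q2+q^2=q^3$ tests, which we number $1,\dots,q^3$.

Choose one option for each test $c$, and let $u_c$ be its vector. Consider
the matrix $\sum_c u_cv_c^T$. The part of column $\gamma$ in plane $j$ is a
sum of exactly $q$ unit vectors. They encode values proposed for the
variable of position $j$ on $\gamma$: there are $q-1$ from tests of the
first kind and one from the variable's own test. There are $2q^2$ such
parts, so
\begin{equation}\label{eq:align}
  \Bigl\|\sum_c u_cv_c^T\Bigr\|_F^2\le 2q^4,
\end{equation}
with equality if and only if the $q$ values agree in every part. The test
of a variable occurs in both of that variable's parts. Hence equality can
be attained if and only if the \GRID{} instance is satisfiable.

\emph{The matrices.} Let $[n]$ index the options of all tests, so that
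$n\le q^3N^2$. Option $i$ belongs to a test $c(i)$ and has a vector
$u^{(i)}$. Put $v^{(i)}=v_{c(i)}$ if $i$ is the first option of its test,
and $v^{(i)}=0$ otherwise. Let $R=3q^3n$. Let $A$ be the Gram matrix of the
vectors $(u^{(i)},Rc(i))$, and let $B$ be the Gram matrix of the vectors
$(v^{(i)},Rc(i))$. Both are p.s.d.\ of rank at most $2q+1$, and $B$ has at
most $2q^3$ distinct rows. All entries have $O(\log(qN))$ bits, which gives
the bound on the length.

With $S(\pi)=\sum_i c(\pi(i))\,c(i)$, we have
\[
  \ip{A^\pi}{B}=R^4S(\pi)^2
  +R^2\Bigl\|\sum_i c(\pi(i))\,v^{(i)}\Bigr\|^2
  +R^2\Bigl\|\sum_i c(i)\,u^{(\pi(i))}\Bigr\|^2
  +\Bigl\|\sum_i u^{(\pi(i))}(v^{(i)})^T\Bigr\|_F^2 .
\]
All vectors $u^{(i)}$ and $v^{(i)}$ have norm at most $\sqrt2$. So the last
three terms sum to at most $4R^2q^6n^2+4n^2<R^4$. On the other hand,
$S(\pi)$ is a positive integer, and
\[
  S(\pi)=S(\mathrm{id})-\tfrac12\sum_i\bigl(c(\pi(i))-c(i)\bigr)^2 .
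\]
If $\pi$ moves an option to a different test, the first term is smaller
than for the identity by at least $R^4$. Such a $\pi$ is not optimal.

If $\pi$ preserves the tests, the first three terms are the same as for the
identity. The last term is then the left side of~\eqref{eq:align}, where
the option chosen for a test is the image of its first option. Every choice
of options arises in this way. So the optimal value tells us whether
equality in~\eqref{eq:align} is attainable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use a standard consequence of ETH, which follows from the sparsification
lemma~\cite{IPZ} and the linear-size reductions in~\cite{GJS}. There is an
$\varepsilon>0$ such that $3$-colourability of $m$-vertex graphs of maximum
degree four cannot be decided in time $O(2^{\varepsilon m})$.

Fix $k\ge6$ and put $q=\lfloor(k-1)/2\rfloor\ge k/3$. Given such a graph,
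split its vertices into sets $V_\alpha$, $\alpha\in\ZZ_q$, of size at most
$\lceil m/q\rceil$. For each unordered pair $\{\alpha,\alpha'\}$, including
$\alpha=\alpha'$, distribute the edges between $V_\alpha$ and $V_{\alpha'}$
as evenly as possible among sets $E_\beta$, $\beta\in\ZZ_q$. At most
$4\lceil m/q\rceil/q+q$ edges of $E_\beta$ meet $V_\alpha$. Hence the set
$V_{\alpha\beta}$ of their endpoints in $V_\alpha$ satisfies
\[
  |V_{\alpha\beta}|\le 8m/q^2+2q+8 .
\]

We build a \GRID{} instance. The variable $(\alpha,\beta)$ encodes a map
$V_{\alpha\beta}\to\{1,2,3\}$. The constraints allow only those maps that
properly colour the edges of $E_\beta$ inside $V_\alpha$. Two variables in
row $\alpha$ must agree on their common vertices. Two variables
$(\alpha,\beta)$ and $(\alpha',\beta)$ in column $\beta$ must properly
colour the edges of $E_\beta$ between $V_\alpha$ and $V_{\alpha'}$. The row
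constraints give each non-isolated vertex a single colour, and every edge
is checked. So the instance is satisfiable if and only if the graph is
$3$-colourable. For fixed $q$, the domain has size $N=O(2^{13m/q^2})$.

Lemma~\ref{lem:grid} yields an \MSIM{} instance with ranks at most
$2q+1\le k$, clustering number at most $2q^3\le k^3$, and length
$L=O(2^{65m/q^2})$. The construction takes time $2^{O(m/q^2)}m^{O(1)}$,
which is $O(2^{\varepsilon m})$ if $k$ is large enough. For
$\eta=\varepsilon/600$, the inequality $k^2\le9q^2$ gives
$L^{\eta k^2}=O(2^{585\eta m})=O(2^{\varepsilon m})$. An algorithm with
this running time would contradict the choice of $\varepsilon$.
\end{proof}

\subsection*{Proofs in Section~\ref{sec:algo}}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Symmetric Gaussian elimination gives, in polynomial time, factorizations
$A=U\diag(\alpha)U^T$ and $B=V\diag(\beta)V^T$. Here
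$U\in\QQ^{n\times k_A}$ and $V\in\QQ^{n\times k_B}$ have full column rank,
and the entries of $\alpha$ and $\beta$ are positive rationals. The matrix
$\diag(\beta)V^T$ has full row rank, so $B^i=B^j$ if and only if
$V^i=V^j$. The same argument applies to a spectral decomposition of $B$.
This confirms that the clustering number of~\cite{GRW} is the number of
distinct rows of $B$.

Let $v_1,\dots,v_p$ be the distinct rows of $V$. Put $J_l=\{j:V^j=v_l\}$
and $n_l=|J_l|$. Identify $\RR^d$ with $\RR^{k_A\times k_B}$, and define
\[
  a_{il}=(U^i)^Tv_l,\qquad
  F(x)=\sum_{g\in[k_A]}\sum_{h\in[k_B]}\alpha_g\beta_h\,x_{gh}^2 .
\]
The form $F$ is convex. A permutation $\pi$ determines an assignment
$\sigma$ by $\sigma^{-1}(l)=\pi(J_l)$. Every assignment arises in this way,
and a corresponding permutation is easy to write down. Finally,
\[
  \ip{A^\pi}{B}
  =\sum_{g,h}\alpha_g\beta_h\Bigl(\sum_jU_{\pi(j)g}V_{jh}\Bigr)^2
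  =F(a(\sigma)).\qedhere
\]
\end{proof}

\end{document}
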